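\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Burst of point vortices out of nothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the pairs $(\xi,n)$ for which, in every configuration of point vortices in the plane, a vortex of intensity $\xi$ can burst into $n$ vortices: the condition is $n\geq3$ if $\xi\neq0$, and $n\geq 7$ if $\xi=0$. Thus seven vortices can be created at an empty point, or annihilate in finite time, whereas six isolated vortices cannot. The main tool is a procedure for steering a small dipole along a prescribed itinerary among other vortices. We also obtain weak solutions of the 2-dimensional Euler equations, in the sense of Schochet, that consist of seven vortices and have compact support in space and time, and we show that conservation of energy does not restore uniqueness in this class.
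\end{abstract}

\maketitle

\section{Introduction}

Since Helmholtz \cite{He}, point vortices have served as the basic finite-dimensional model of planar ideal flow; see \cite{MP} for an introduction. With a factor $2\pi$ absorbed in the unit of time, vortices with positions $z_j\in\C$ and intensities $\xi_j\in\R\smallsetminus\{0\}$ move according to
\begin{equation}\label{eq:pv}
\dot z_j=V_j(z):=i\sum_{k\neq j}\frac{\xi_k}{\bar z_j-\bar z_k}.
\end{equation}
The system is Hamiltonian, with first integrals
\[
H=-\sum_{j<k}\xi_j\xi_k\log|z_j-z_k|,\qquad P=\sum_j\xi_jz_j,\qquad I=\sum_j\xi_j|z_j|^2 .
\]
A solution on $(0,T)$ in which several vortices tend to the same point as $t\downarrow0$ is called a \emph{burst}. The symmetry $z(t)\mapsto\bar z(-t)$ exchanges bursts and \emph{collapses}.

Grotto and Pappalettera \cite[Theorem 3.1]{GP} proved that in any configuration, any vortex of intensity $\xi\neq0$ can burst into three. They perturb a self-similar solution, and they observe that three vortices cannot burst out of nothing, that is, with $\xi=0$. In fact no self-similar burst can have $\xi=0$, whatever the number of vortices: conservation of $H$ forces $\sum_{j<k}\xi_j\xi_k=0$, which means $\xi^2=\sum_j\xi_j^2$.

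We will prove in Theorem \ref{thm:main} that
\emph{a vortex of intensity $\xi\in\R$ can burst into $n\geq2$ vortices in every configuration if and only if either $\xi\neq0$ and $n\geq3$, or $\xi=0$ and $n\geq7$. For $n\geq7$ the energy after the burst can be prescribed at will.}
For instance, seven vortices with intensities
\[
4,\ 4,\ 32,\ -20,\ -20,\ 1,\ -1
\]
can appear at any unoccupied point of any configuration.

Let us describe this example. The two vortices of intensity $4$ form a very tight pair, which stores energy. This pair and the next three vortices form a quadrilateral of size $R$. The last two vortices form a much smaller dipole, which travels back and forth among the others and transfers energy between the two scales. Its itinerary is chosen adaptively, so that $R$ grows like $\sqrt t$. Infinitely many flights accumulate at $t=0$. With at most six vortices, the conservation laws force the energy to be stored in a cluster so tight that it is adiabatically frozen, and no burst occurs.

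Self-similar collapses go back to Gr\"obli \cite{Gr}, and examples with more than three vortices are in \cite{NS,Ko,ON}. Their persistence in the presence of other vortices or of boundaries has been studied for three vortices in \cite{GP,GP2,Ya}. Obstructions to collapse are given in \cite{HL}, under an assumption on the limiting shape, and in \cite{Zb}, under assumptions on the intensities. The H\"older estimates of \cite{DG} for trajectories assume that no cluster is neutral. To our knowledge, no collapse of a neutral cluster was known.

Our construction borrows several ideas. A fast body that shuttles among others and draws on a tight binary is the mechanism of noncollision singularities in celestial mechanics \cite{MM,Xi,Ge}. Switching between itineraries to defeat an adiabatic invariant is in the spirit of \cite{GT}, and selecting an itinerary by nested intervals is standard for dispersing billiards. The scattering of a dipole by one vortex is a classical integrable problem \cite{Ar,LNL}. Dipoles and nested intervals also occur in a recent, quite different, proof of non-uniqueness for the Euler equations, which uses infinitely many vortex patches \cite{HQSZ}; see also \cite{Ch}. Finally, the fact that conservation of energy can force a pair of equal signs to be very tight is exploited in \cite{Ya} in the half-plane.

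Bursts define weak solutions of the Euler equations in the sense of Schochet \cite{Sc}. The bursts of \cite{GP} dissipate energy, and that paper asks whether solutions with constant energy are unique. They are not, for any initial configuration. We even find nonzero solutions with compact support in space and time. These are point vortex counterparts of the flows of Scheffer \cite{Sch} and Shnirelman \cite{Sh}, although, as always with point vortices, their velocity is not locally square integrable.

The plan is as follows. Section \ref{sec:dipole} shows how to steer a dipole. Section \ref{sec:burst} contains the main theorem and the construction of the bursts, and Section \ref{sec:six} rules out neutral bursts of at most six vortices. Section \ref{sec:weak} deals with weak solutions. Two technical lemmas are proved in the Appendix.

\subsection{Notation}
We identify $\C$ with $\R^2$ and write $z\cdot w=\re(\bar zw)$. Derivatives are real derivatives. The letters $c,C$ denote positive constants that may change from line to line, and $a\asymp b$ means $ca\leq b\leq Ca$.

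\section{Steering a Dipole among Many Vortices}\label{sec:dipole}

Consider finitely many vortices $z_l$ with intensities $\xi_l$, which we call \emph{heavy}, and a \emph{dipole} made of two more vortices with intensities $\pm1$ and positions $q\pm ip/2$. With $x_l=q-z_l$, system \eqref{eq:pv} becomes
\begin{equation}\label{eq:dip}
\begin{gathered}
\dot z_l=V_l(z)+b_l,\qquad \dot p=i\sum_l\xi_lb_l,\qquad
\dot q=\frac1{\bar p}\Big(1+i\sum_l\xi_l\bar x_lb_l\Big),\\
b_l=\frac{\bar p}{\bar x_l^2+\bar p^2/4},
\end{gathered}
\end{equation}
where $V_l(z)$ involves the heavy vortices only. An isolated dipole moves in the direction of $p$ with speed $1/|p|$. We set $\zeta_l=x_l/p=X_l+iY_l$.

\subsection{Scattering by a Single Vortex}
If there is just one heavy vortex, of intensity $\Gamma$, then $\Gamma z+ip$ is constant. In the time $ds=dt/|p|^2$, equations \eqref{eq:dip} give
\begin{equation}\label{eq:three}
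\frac{d\zeta}{ds}=1+\frac{2\Gamma Y-1}{\bar\zeta^2+1/4},\qquad
\frac{d}{ds}\log p=\frac{i\Gamma}{\bar\zeta^2+1/4}.
\end{equation}
The following lemma, proved in the Appendix, says that the dipole can be sent in any direction.

\begin{lemma}\label{lem:scatter}
For every $\Gamma\neq0$ there are a compact interval $J$ and constants $C,K_0$ with the following property. For $K\geq K_0$ and $Y\in J$, the solution of \eqref{eq:three} starting from $\zeta=-K+iY$ avoids $\pm i/2$, and first meets the line $X=K$, transversally, at $K+iY$. During this passage $p$ is multiplied by $e^{i\Theta_K(Y)}$. The function $\Theta_K$ is real and smooth, $C^{-1}\leq|\Theta_K'|\leq C$, and $\Theta_K(J)$ has length at least $4\pi$.
\end{lemma}

\subsection{Flights between Vortices}
Let $J_l$ be the interval associated with $\Gamma=\xi_l$.

\begin{definition}
A \emph{$j$-arc} is a $C^1$ family of states $(z,q,p)$, indexed by $Y\in J_j$, such that
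\[
\zeta_j=-K+iY,\qquad |\partial_Yz|+|\partial_Yp|\leq |p|/K .
\]
For a state on a $j$-arc we put $\hat z_j=z_j+ip/\xi_j$, and $\hat z_l=z_l$ for $l\neq j$.
\end{definition}

\begin{prop}\label{prop:flight}
For every sufficiently large $K$ there are $\ell_0,c_K>0$ such that the following holds. Let a $j$-arc and an index $k\neq j$ be given. At some state of the arc write $d=|p|$ and $z_k-z_j=\ell de$, with $\ell>0$ and $|e|=1$. Suppose that $\ell\geq\ell_0$, and that at this state
\begin{equation}\label{eq:clear}
|z_l-z_{l'}|\geq\ell^{9/10}d\quad(l\neq l'),\qquad \dist\big(z_l,[z_j,z_k]\big)\geq \ell^{9/10}d\quad(l\neq j,k).
\end{equation}
Then there is a $k$-arc each of whose states is reached from a state of the $j$-arc by a solution of \eqref{eq:dip}, called a \emph{flight}, with these properties.
\begin{enumerate}
\item Its duration is $\tau=\ell d^2(1+O(1/K))$, and at the end $|p|=d(1+O(1/K))$.
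\item The final and initial values of $\hat z$ satisfy
\[
\hat z^{\,\rm fin}_l-\hat z_l=\tau V_l(\hat z)+\frac{ide}{\xi_l}(\delta_{lk}-\delta_{lj})+O(d/K).
\]
\item Throughout the flight, all distances between vortices exceed $c_Kd$. The heavy vortices stay within $O(\ell^{1/2}d)$ of their initial positions, and the dipole stays within $O(\ell^{1/2}d)$ of $[z_j,z_k]$.
\end{enumerate}
The constants in $O(\cdot)$ depend only on the intensities.
\end{prop}

We call the middle term in (2) the \emph{kick}.

\begin{proof}
By the symmetries of the system we may assume $d=e=1$, $z_j=0$ and $z_k=\ell$ at the distinguished state. Put $\sigma=\ell^{9/10}$. Constants are independent of $K$ and $\ell$, and $\ell$ is taken large depending on $K$. A prime denotes the derivative with respect to the parameter $Y$.

\emph{Step 1: the encounter with $z_j$.}
While $q$ stays bounded, the terms of \eqref{eq:dip} involving heavy vortices other than $z_j$ tend to zero in $C^1$ as $\ell\to\infty$. Hence, for fixed $K$, the passage from $X_j=-K$ to $X_j=K$ takes bounded time and converges in $C^1$ to that of Lemma \ref{lem:scatter}, with the other heavy vortices at rest. Reset the clock at the end of this passage. If $p_{\rm in}$ is the value of $p$ on the arc, then up to errors that are $o(1)$ in $C^1(J_j)$,
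\begin{equation}\label{eq:exit}
p(0)=e^{i\Theta_K}p_{\rm in},\qquad z_l(0)=\hat z_l-\delta_{lj}\,ip(0)/\xi_j,\qquad \zeta_j(0)=K+iY .
\end{equation}
By the definition of an arc, it follows that
\begin{equation}\label{eq:exitder}
p'(0)/p(0)=i\Theta_K'+O(1/K),\qquad |z'(0)|\leq C,\qquad |q'(0)|\leq CK.
\end{equation}

\emph{Step 2: aiming at $z_k$.}
Let $r=\min_l|x_l|$. As long as $\frac12\leq|p|\leq2$, $r\geq K/4$ and the heavy vortices are $\sigma/2$ apart, we have
\begin{equation}\label{eq:far}
\begin{gathered}
|\dot p|+|b_l|\leq Cr^{-2},\qquad |\dot q-1/\bar p|\leq Cr^{-1},\qquad |V_l|\leq C\sigma^{-1},\\
\big|\dot\zeta_l-|p|^{-2}\big|\leq C\big(r^{-1}+\sigma^{-1}+|x_l|r^{-2}\big).
\end{gathered}
\end{equation}
Let $t_1=\sigma/4$ and $p_1=p(t_1)$. On $[0,t_1]$, a continuity argument based on \eqref{eq:far} gives
\[
r=|x_j|,\qquad \dot X_j\geq\tfrac12,\qquad r\geq (K+t)/3,\qquad |p(t)-p_1|\leq C/(K+t).
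\]
So $\arg p_1$ makes more than a full turn as $Y$ runs through $J_j$. Restrict $Y$ to a subinterval on which $|\arg p_1|\leq\ell^{-1/2}$, with the two extreme values attained at the end points.

We claim that, up to the first time $S>t_1$ at which $X_k=-K$,
\begin{equation}\label{eq:line}
p(t)=p_1+O(1/K),\qquad q(t)=t/\bar p_1+O(\ell^{1/5}),\qquad z(t)=z(0)+O(\ell^{1/10}).
\end{equation}
This holds on $[0,t_1]$. Suppose it holds up to some time with the larger errors $1/10$, $\ell^{1/3}$ and $\ell^{1/3}$. Then $q$ is within $C\ell^{1/2}$ of $[0,\ell]$, so \eqref{eq:clear} gives $r\geq\min(|x_k|,\sigma/5)$ for $t\geq t_1$. Consequently
\[
\dot\zeta_k=|p|^{-2}+O\big(|X_k|^{-1}+\ell\sigma^{-2}\big),\qquad \dot X_k\geq\tfrac12 .
\]
Integrating \eqref{eq:far} with $X_k$ as the variable, we get $|p-p_1|\leq C(|X_k|^{-1}+\ell\sigma^{-2})$. Since $\ell^2\sigma^{-2}=\ell^{1/5}$, another integration yields \eqref{eq:line}, and the claim follows.

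The same estimates show that $S$ is a $C^1$ function of $Y$, that $S=\ell(1+O(1/K))$, and that
\[
Y_k(S)=Y_k(t_1)+O(\ell^{1/5})=\ell\,|p_1|^{-1}\sin(\arg p_1)+O(\ell^{1/5}).
\]
At the two end points $Y_k(S)$ has size $\ell^{1/2}$ and opposite signs. We can therefore restrict $Y$ further, to an interval that $Y\mapsto Y_k(S)$ maps onto $J_k$. On this interval $r\geq c\min(\varrho,\sigma)$, where $\varrho(t)=K+\min(t,S-t)$. Hence
\begin{equation}\label{eq:ints}
\int_0^S\big(r^{-2}+\varrho\, r^{-3}\big)dt\leq\frac CK,\qquad \int_0^S\big(r^{-3}+\sigma^{-2}\big)dt\leq\frac C{K^2}.
\end{equation}
Properties (1) and (3) are now clear. For (2), integrate $\dot z_l=V_l+b_l$ and use \eqref{eq:exit}, together with $\int|b_l|\leq C/K$, the bound $V(z(t))-V(\hat z)=O(\ell^{1/10}\sigma^{-2})$, and the fact that $p(0)$ and $p(S)$ equal $1+O(1/K)$.

\emph{Step 3: the final states form an arc.}
Differentiate \eqref{eq:dip} in $Y$ at fixed $t$. With $Q=|q'|+|z'|$,
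\begin{gather*}
|\dot p'|\leq C\big(r^{-2}|p'|+r^{-3}Q\big),\qquad
|\dot z'|\leq C\big(r^{-2}|p'|+(r^{-3}+\sigma^{-2})Q\big),\\
|\dot q'+\bar p'/\bar p^2|\leq C\big(r^{-3}|p'|+r^{-2}Q\big).
\end{gather*}
Let $A=\max_{[0,S]}Q(t)/(K+t)$. Gronwall's lemma, \eqref{eq:exitder} and \eqref{eq:ints} give
\[
|p'(t)-p'(0)|\leq \frac CK+CA\int_0^t(K+u)\,r(u)^{-3}du,\qquad |p'|+|z'|\leq C+CA\,\frac{K+t}{K^2}.
\]
We insert these bounds in the equation for $q'$. Since $(K+u)(t-u)\leq(K+t)\varrho(u)$ for $u\leq t\leq S$, we find
\[
\big|q'(t)-q'(0)+t\,\bar p'(0)/\bar p(0)^2\big|\leq C(1+A)\frac{K+t}K .
\]
Thus $A\leq C+CA/K$, and $A\leq C$ for large $K$. At $t=S$ we have $|\zeta_k|\leq2K$, so by \eqref{eq:exitder}
\[
|p'|+|z'|\leq C\ell/K^2,\qquad \zeta_k'=(q'-z_k'-\zeta_kp')/p=i\ell\,\Theta_K'+O(\ell/K).
\]
In particular $S'=-X_k'/\dot X_k=O(\ell/K)$. At time $S$ we also have $|\dot z|+|\dot p|\leq C/K^2$ and $|\dot Y_k|\leq C/K$. So the total derivative of $Y_k(S)$ has modulus at least $c\ell$, while that of $(z(S),p(S))$ is at most $C\ell/K^2$. The final states are therefore a graph over $Y_k\in J_k$ of slope at most $C/K^2\leq|p|/K$.
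\end{proof}

\section{Bursts in a Configuration of Many Vortices}\label{sec:burst}

A \emph{background} is a configuration of $N\geq0$ vortices at distinct points $y_k^0\neq0$. An \emph{$n$-burst of intensity $\xi$} in this background is a solution $(z,y)$ of \eqref{eq:pv} with $n+N$ vortices on an interval $(0,T)$, such that the intensities of $z_1,\dots,z_n$ add up to $\xi$, and $z_j(t)\to0$, $y_k(t)\to y_k^0$ as $t\to0$.

\begin{thm}\label{thm:main}
Let $\xi\in\R$ and $n\geq2$.
\begin{enumerate}
\item[(a)] If $n\geq7$, then for every background and every $E\in\R$ there is an $n$-burst of intensity $\xi$ with $H=E$ and $|z_j(t)|\leq C\sqrt t$. For $\xi=0$ and $m=n-5$, one can take the intensities
\[
4\ \ (m\text{ times}),\quad 16m,\quad -10m,\quad -10m,\quad 1,\quad -1 .
\]
\item[(b)] If $n\geq3$ and $\xi\neq0$, every background admits an $n$-burst of intensity $\xi$.
\item[(c)] If $n=2$, or if $\xi=0$ and $n\leq6$, there is no $n$-burst of intensity $\xi$ in the empty background, whatever the intensities.
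\end{enumerate}
\end{thm}

Part (c) is proved in Section \ref{sec:six}. It shows that the range in (a) and (b) is optimal; we do not claim it for nonempty backgrounds.

We begin with (a). Multiplying all intensities by a constant only changes the units of time and energy. So it is enough to treat $|\xi|$ smaller than a constant depending only on $m$. The heavy vortices will be the background, a \emph{reservoir} $z_1,\dots,z_m$ of vortices of intensity $4$, a vortex $z_*$ of intensity $16m+\xi$, and two vortices $z_\pm$ of intensity $-10m$. We denote by $z_0$ the barycentre of the reservoir.

\subsection{A Model with Four Vortices}
In this paragraph $\xi=0$, there is no background, and the reservoir is replaced by a single vortex of intensity $4m$ at $z_0$. The configurations $(z_0,z_*,z_+,z_-)$ with $P=I=0$ form the set $\M$ given by
\[
z_\pm=o\pm\beta,\qquad z_*=o+\alpha/2,\qquad z_0=o-2\alpha,\qquad |\alpha|=|\beta|>0 .
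\]
We use the first two formulas to define $o,\alpha,\beta$ outside $\M$ too, and we set
\[
R=|\beta|,\qquad\psi=\arg(\alpha/\beta).
\]
On $\M$, each segment $[z_*,z_\pm]$ is at distance at least $cR$ from the other two points. If $\sin\psi\neq0$, no three of the four points are collinear.

By Proposition \ref{prop:flight}, a dipole flying between $z_*$ and $z_\pm$ acts as if the product of their intensities were increased by one. Accordingly, denoting the four intensities by $\Gamma_j$, let $V^\pm$ be the vector field
\[
\Gamma_j\dot z_j=i\sum_{k\neq j}\frac{c_{jk}}{\bar z_j-\bar z_k},\qquad
c_{jk}=\begin{cases}\Gamma_j\Gamma_k+1&\text{if }\{j,k\}=\{*,\pm\},\\ \Gamma_j\Gamma_k&\text{otherwise.}\end{cases}
\]
It preserves $P$, $I$ and $\sum_{j<k}c_{jk}\log|z_j-z_k|$. In particular it is tangent to $\M$.

\begin{lemma}\label{lem:model}
There are $\omega,c_0>0$ and functions $W=\log R+F(\psi)$, $\widetilde W=\log R+\widetilde F(\psi)$, with $F,\widetilde F$ periodic and $C^1$, such that along $V^\pm$ on $\M$
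\begin{gather*}
\dot\psi=-\omega/R^2,\\
\frac{dW}{dt}=\frac{c_0}{R^2}\quad\text{if }\pm\sin\psi\leq0,\qquad
\frac{d\widetilde W}{dt}=-\frac{c_0}{R^2}\quad\text{if }\pm\sin\psi\geq0 .
\end{gather*}
\end{lemma}

\begin{proof}
We have $\sum_{j<k}c_{jk}=-\kappa$, where $\kappa=236m^2-1$. On $\M$,
\[
-i\kappa=\sum_j\Gamma_j\bar z_j\dot z_j=20m(\bar\alpha\dot\alpha-\bar\beta\dot\beta)=20m\,iR^2\dot\psi,
\]
so $\omega=\kappa/(20m)$. The third first integral equals $-\kappa\log R+h(\psi)+g_\pm(\psi)$, where $h$ is smooth, periodic and independent of the sign, and $g_\pm=\frac12\log(\frac54\mp\cos\psi)$. Hence $\kappa\dot R/R=(h'+g_\pm')\dot\psi$.

The sign of $g_\pm'$ is that of $\pm\sin\psi$. So $\gamma=\min(g_+',g_-')$ is continuous, has a negative mean $-\bar\gamma$, and equals $g'_\pm$ when $\pm\sin\psi\leq0$. Take $F'=-(h'+\gamma+\bar\gamma)/\kappa$, which has mean zero. This gives the claim for $W$, with $c_0=\bar\gamma\omega/\kappa$. For $\widetilde W$ use $\max(g_+',g_-')$, whose mean is $\bar\gamma$.
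\end{proof}

\subsection{Outer and Inner Moves}
We measure the state of the reservoir by
\begin{gather*}
\rho^2=\sum_{l=1}^m|z_l-z_0|^2,\qquad \Phi=-\sum_{1\leq l<l'\leq m}\log\frac{|z_l-z_{l'}|}\rho,\\
U=\log\frac{\rho}{R^{200}},\qquad \LL=\Phi+\sqrt{1+U^2}.
\end{gather*}
The function $\LL$ is bounded below. An upper bound on $\LL$ gives $\rho\asymp R^{200}$, and confines the \emph{shape} $((z_l-z_0)/\rho)_l$ to a compact set without collisions.

Regard $\LL$ as a function of $z_1,\dots,z_m$ at fixed $R$. Its critical values are bounded above, by an argument of Shub \cite{Su}. Indeed, dilating the reservoir shows that $U=0$ and $\nabla\Phi=0$ at a critical point. If $\Phi\to\infty$ along a sequence of critical shapes, a subsequence converges, and some maximal set of $k\geq2$ points has a common limit. Dilating this set about its barycentre changes $\Phi$ at the rate $-\binom k2+o(1)\neq0$, a contradiction. We fix $\LL_0$ larger than the supremum of the critical values.

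Call a constant \emph{structural} if it depends only on $m$. Below we choose structural constants $\eta$ and $\LL_1$, and a structural bound for $|\xi|$. Then we take $K$ large, and finally $R_*$ small. We write $o(1)$ for quantities that tend to zero uniformly as $R_*\to0$.

For a state on a $*$-arc we put $d=|p|$, and we compute $o,\alpha,R,\psi,W,\LL$ from $\hat z$. The state is \emph{admissible} if $H=E$ and
\begin{gather}
\LL\leq\LL_1,\qquad R\leq R_*,\qquad |o|+\textstyle\sum_k|y_k-y_k^0|\leq\sqrt{R_*},\label{eq:A1}\\
\big||\alpha|-R\big|+|z_0-o+2\alpha|\leq\eta R,\label{eq:A2}\\
d\leq\rho^{11}.\label{eq:A3}
\end{gather}
Along an arc of admissible states, $\psi$, $\LL$ and the shape vary by $o(1)$. We make all decisions at the \emph{midpoint} of the arc, the state whose parameter is the midpoint of $J_*$.

A \emph{move} is a finite sequence of flights leading from a $*$-arc to a $*$-arc. For an orbit performing it, we denote increments by $\Delta$ and the total duration by $\tau$, and we set $\theta=\tau/R^2$.

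\begin{lemma}\label{lem:moves}
There are structural constants $\eta,C_0$ such that, for any $\LL_1$, the following holds if $|\xi|\leq\eta$, $K$ is large and $R_*$ is small. From any $*$-arc of admissible states there is an \emph{outer move}, for which
\[
\Delta W\geq c_0\theta/2,\qquad \Delta\psi\leq-\omega\theta/2,\qquad|\Delta\LL|\leq C_0\theta .
\]
If $\LL\geq\LL_0$ and $|\sin\psi|\geq\frac12$ at the midpoint, there is also an \emph{inner move}, for which
\[
\Delta\LL\leq-c\,\theta R/\rho .
\]
In both moves $\theta\asymp d/R$ and $\Delta\LL=o(1)$, the size $d$ changes by a bounded factor, and $\hat z_*,z_\pm$ move by at most $C_0\theta R$.
\end{lemma}

\begin{proof}
We use at most $2m+2$ flights per move, along segments of length between $c\rho$ and $CR$ that stay at distance $c\rho$ from the other heavy vortices. By \eqref{eq:A3}, such a flight has $\ell\geq c\rho/d$, $\ell^{9/10}d\leq Cd^{1/10}=o(\rho)$ and $\ell^{1/2}d=o(\rho)$. So Proposition \ref{prop:flight} applies to each flight in turn, and the heavy vortices move by $o(\rho)$ during the move.

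\emph{Outer move.} Choose the sign so that $\pm\sin\psi\leq0$ at the midpoint, and fly from $z_*$ to $z_\pm$ and back. By (1) and (2) in Proposition \ref{prop:flight}, the increment of $(\hat z_*,z_+,z_-)$ equals $\tau V^\pm$, evaluated at a point of $\M$ within $C\eta R$, up to an error
\[
\big(O(\eta)+O(1/K)+o(1)\big)\,\tau/R .
\]
The constant in $O(\eta)$ is structural. The term $o(1)$ accounts for the background and for the size of the reservoir. Lemma \ref{lem:model} now gives the bounds on $\Delta W$ and $\Delta\psi$.

During this move all other vortices stay at distance $cR$ from the reservoir. So their field has Lipschitz constant at most $C/R^2$ near it, with $C$ structural. The self-induced motion of the reservoir preserves $\rho$ and $\Phi$. Hence $\log\rho$ and $\Phi$ change by at most $C\theta$, and so does $\log R$.

\emph{Inner move.} At the midpoint, the gradients of $\LL$ with respect to $z_1,\dots,z_m$ satisfy $\sum_l\nabla_l\LL=0$. By compactness, $\max_l|\nabla_l\LL|\geq c/\rho$. The unit vectors $e_*,e_+$ pointing from $z_*,z_+$ to $z_0$ form an angle bounded away from $0$ and $\pi$. Therefore there are $j\in\{*,+\}$ and $l\leq m$ such that
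\begin{equation}\label{eq:grad}
\nabla_l\LL\cdot ie_j\leq-c/\rho .
\end{equation}

The vortex $z_l$ may be hidden behind others, so we reach it through a chain. For every $\varepsilon>0$ there is $c_\varepsilon>0$, and there is a chain $j,l_1,\dots,l_r=l$ with $r\leq m$, whose segments have directions within $\varepsilon$ of $e_j$ and stay at distance $c_\varepsilon\rho$ from the other heavy vortices. Indeed, for a given shape and direction, take in order the reservoir vortices on the half-line $z_l-[0,\infty)e_j$. The same chain works for nearby shapes and directions when $\rho/R$ is small, and we conclude by compactness.

Fly along the chain and back. If $j=+$, add a flight from $z_*$ to $z_+$ at the beginning and the reverse flight at the end. The kick is the same for both directions of travel, so the kicks telescope. Their total effect on the reservoir is to move $z_l$ by $ide_j/2$, up to errors $O(\varepsilon d+d/K)$ on all its vortices. By \eqref{eq:grad}, for small $\varepsilon$ and large $K$, the kicks and the error terms in (2) contribute at most $-cd/\rho$ to $\Delta\LL$.

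The remaining contributions are $o(d/\rho)$. The derivative of $\LL$ along $V$ is $O(R^{-2})$, as above, so the terms $\tau V$ contribute $O(d/R)$. The same bound holds for the change in $R$. Second order terms are $O(R^2d^2/\rho^4)$, because the reservoir vortices move by $O(Rd/\rho)$.

Each move contains a flight of length comparable to $R$, so $\tau\asymp Rd$. The last assertions follow from (1) and (2).
\end{proof}

\subsection{Iteration of the Moves}\label{ssec:iter}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Put $A=3C_0/\omega$ and $\LL_1=\LL_0+2+2A$. We first construct a solution starting from a small scale $R_0$, and then let $R_0\to0$.

\emph{The energy.} On a $*$-arc where \eqref{eq:A1} and \eqref{eq:A2} hold and $Kd=o(R)$, we have
\[
H=\log d-8m(m-1)\log\rho+(236m^2+16m\xi)\log R+O(1).
\]
Since $\rho\asymp R^{200}$, the condition $H=E$ gives, for $|\xi|\leq\frac12$,
\begin{equation}\label{eq:d}
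d\asymp R^\nu,\qquad \nu=1600m(m-1)-236m^2-16m\xi\geq560m^2\geq2240 .
\end{equation}
As $\rho^{11}\asymp R^{2200}$, this implies \eqref{eq:A3}.

\emph{The first arc.} Place the background at $y^0$. Take $(z_0,z_*,z_+,z_-)\in\M$ with $o=0$ and $R=R_0$, and a reservoir minimising $\LL$. Let $p=d>0$ and $q=z_*+(-K+iY)d$. The interaction energy of the dipole with $z_*$ does not depend on $d$, and it is $O(K^{-2})$ together with its $Y$-derivative. Its interaction with the other vortices is $o(1)$ in $C^1$ as a function of $(Y,\log d)$. So the equation $H=E$ defines $d=d(Y)$ with $|d'|\leq d/K$. This is a $*$-arc of admissible states.

\emph{The strategy.} Perform an inner move whenever $\LL\geq\LL_0$ and $|\sin\psi|\geq\frac12$ at the midpoint, and an outer move otherwise. Stop as soon as $R\geq R_*/2$ at the midpoint. We show by induction that all arcs consist of admissible states. Consider an orbit that has performed the moves so far, and let $t$ be the time it has spent.

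First, we claim that
\begin{equation}\label{eq:inv}
\LL+A\sin2\psi\leq\LL_0+2+A,
\end{equation}
which gives $\LL\leq\LL_1$. If $\LL\leq\LL_0+1$ before a move, \eqref{eq:inv} holds after it. Otherwise $\LL\geq\LL_0$ at the midpoint, and the left-hand side does not increase. For an inner move, this is because $|\Delta\psi|\leq C\theta$ and $R/\rho$ is large. For an outer move we must have $|\sin\psi|<\frac12$ at the midpoint. Then $\cos2\psi\geq\frac13$ during the move, and $\Delta(A\sin2\psi)\leq-A\omega\theta/3=-C_0\theta$.

Next, let $\Lambda=W-c_0\LL/(4C_0)$. By Lemma \ref{lem:moves}, $\Delta\Lambda\geq c_0\theta/4$ in both kinds of move. Since $\Lambda-\log R$ is bounded, $\Delta e^{2\Lambda}\geq c\tau$. We also have $|\Delta R|+|\Delta o|\leq C\tau/R$. Summing over the moves, we obtain
\begin{equation}\label{eq:growth}
R^2\asymp R_0^2+t,\qquad |o|\leq CR,
\end{equation}
with structural constants. The background moves with bounded speed, so \eqref{eq:A1} is preserved.

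Now let $P_n,I_n$ be the sums defining $P,I$ restricted to the $n$ bursting vortices. Only the background changes them, at rates $O(1)$ and $O(R)$ respectively. In view of their initial values and of \eqref{eq:growth},
\[
|P_n|\leq(C|\xi|+o(1))R,\qquad |I_n|\leq(C|\xi|+o(1))R^2,
\]
with $C$ structural. On the other hand, with $u=z_0-o$,
\begin{align*}
P_n&=\xi\hat z_*+4m(u+2\alpha),\\
I_n&=\xi|\hat z_*|^2+8m\,o\cdot(u+2\alpha)+4m\big(|u|^2+|\alpha|^2-5R^2\big)+o(R^2).
\end{align*}
Hence $|u+2\alpha|$ and $\big||\alpha|-R\big|$ are at most $(C|\xi|+o(1))R$, again with $C$ structural. This gives \eqref{eq:A2} when $|\xi|$ is below a structural bound. Finally \eqref{eq:d} gives \eqref{eq:A3}, and the induction is complete.

\emph{The limit.} By \eqref{eq:d} and \eqref{eq:growth}, each move increases $\Lambda$ by at least $cR_0^{\nu-1}$. So the procedure stops after finitely many moves. Any state of the last arc lies on an orbit that has performed all of them. This orbit solves \eqref{eq:pv}, with energy $E$, on an interval $[0,T]$ with $T>0$ independent of $R_0$. By \eqref{eq:d}, \eqref{eq:growth} and Proposition \ref{prop:flight}(3), the $n$ bursting vortices and the background satisfy
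\[
|z_j(t)|\leq C(R_0^2+t)^{1/2},\qquad |y_k(t)-y_k^0|\leq Ct,
\]
and all mutual distances exceed $c(R_0^2+t)^{\nu/2}$. The constants do not depend on $R_0$. By the Arzel\`a--Ascoli theorem, along a sequence $R_0\to0$ these solutions converge locally uniformly on $(0,T)$. The limit is the required burst.
\end{proof}

\subsection{Self-Similar Bursts}\label{ssec:ss}
Part (b) is much easier. The next statement needs no spectral hypothesis, unlike the arguments of \cite{GP,GP2}. An invariant manifold is used in the same way in \cite{Ya}, for three vortices in a half-plane.

\begin{prop}\label{prop:ss}
Let $a_1,\dots,a_n$ be distinct points with $V_j(a)=\lambda a_j$ for all $j$, where $\re\lambda>0$. Then every background admits a burst with the same intensities, of the form $z_j(t)=Z(t)(a_j+o(1))$ as $t\to0$.
\end{prop}

\begin{proof}
Write $z_j=Zx_j$ and $dt=|Z|^2ds$, with $dZ/ds=\lambda Z$. The equations become
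\[
\frac{dZ}{ds}=\lambda Z,\qquad \frac{dx_j}{ds}=V_j(x)-\lambda x_j+\bar Z\,u(Zx_j,y),\qquad \frac{dy}{ds}=|Z|^2v(Zx,y),
\]
where $u,v$ are smooth near $Z=0$, $y=y^0$. The point $(0,a,y^0)$ is an equilibrium. The projection on $Z$ intertwines the linearised system with multiplication by $\lambda$. It therefore vanishes on the centre-stable subspace and maps the unstable subspace onto $\C$. So the local unstable manifold contains a point with $Z\neq0$. Its orbit tends to the equilibrium as $s\to-\infty$, and $t=\int_{-\infty}^s|Z|^2$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The case $n=3$ is \cite[Theorem 3.1]{GP}. For $n\geq4$ we use the two-ring solutions of \cite{NS,Ko}. Let $k=\lfloor n/2\rfloor$ and $\mu>1$. Put vortices of intensity $\mu$ at the $k$-th roots of unity, and vortices of intensity $-1$ at their multiples by $w$, where $|w|^2=\mu$. At the origin put a vortex of intensity $\gamma$, omitted if $\gamma=0$. The relations $V_j(a)=\lambda a_j$ read
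\[
i\bar\lambda=\gamma+\mu\frac{k-1}2-\frac k{1-w^k},\qquad
i\bar\lambda\mu=\gamma-\frac{k-1}2+k\mu-\frac{k\mu}{1-w^k}.
\]
They are compatible exactly when $(\mu-1)\gamma=k\mu-\frac{k-1}2(\mu^2+1)$. Choose $\mu=(k+\sqrt{2k-1})/(k-1)$ if $n$ is even, so that $\gamma=0$. Choose any other $\mu>1$ if $n$ is odd.

Then $\re\lambda=-k\im(w^k)/|1-w^k|^2$ takes both signs as $\arg w$ varies. The total intensity is nonzero, as for every self-similar burst. We rescale the intensities so that they add up to $\xi$, choose $\arg w$ so that $\re\lambda>0$, and apply Proposition \ref{prop:ss}.
\end{proof}

\section{Six Vortices Cannot Burst out of Nothing}\label{sec:six}

Two isolated vortices keep a constant distance, which settles the case $n=2$ of Theorem \ref{thm:main}(c). In this section we fix $n\leq6$ intensities with zero sum, and there is no background. A burst then has $P=I=0$. These conditions say that the positive and negative parts of the vorticity have the same barycentre and the same variance. In particular each part has at least two atoms, so $n\geq4$.

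For a proper subset $S$ of the vortices, let $\Gamma_S$ be its total intensity, $H_S$ its own energy, $r_S$ its diameter, and $D_S$ its distance from the other vortices. Put
\[
L_S=\sum_{j<k,\ j,k\in S}\xi_j\xi_k,\qquad Q_S=\frac12\Big(\Gamma_S^2+\sum_{l\notin S}\xi_l^2\Big)>0 .
\]
Let $\mu$ be the least distance between two vortices of equal sign. Given $\delta\in(0,1)$, a pair $S$ of equal signs is called \emph{tight} in either of the following cases:
\begin{itemize}
\item $r_S\leq D_S^2$;
\item $r_S\leq D_S^{1+\delta}$, and all the other mutual distances are at least $D_S$.
\end{itemize}

\subsection{Where the Energy Is Stored}

\begin{lemma}\label{lem:structure}
Given $E$, there are $\varepsilon,\eta,\delta,C>0$ such that every configuration of diameter at most $\varepsilon$ with $P=I=0$ and $H=E$ has the following properties.
\begin{enumerate}
\item If $S$ is a triple with $\Gamma_S\neq0$ and $r_S\leq D_S^2$, then $|H_S+Q_S\log D_S|\leq C$. If moreover $r_S\geq D_S^{2+\eta}$, the closest pair in $S$ is tight.
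\item If no triple with $\Gamma_S\neq0$ satisfies $r_S\leq D_S^{2+\eta}$, then every pair $S$ of equal signs with $r_S\leq4\mu$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\eta$ so that $Q_S>(2+\eta)L_S$ for all triples with $Q_S>2L_S$. The constant $\delta$ will also depend only on the intensities. Arguing by contradiction, it suffices to prove the statement along a subsequence of any sequence of configurations whose diameters tend to zero.

Let $s>0$ be the supremum of $\sum_j\xi_j\phi(z_j)$ over $1$-Lipschitz functions $\phi$. Then $s\to0$. Taking $\phi=\pm\min(\dist(\cdot,S),D_S)$ shows that
\begin{equation}\label{eq:W1}
|\Gamma_S|D_S\leq s\qquad\text{for every }S.
\end{equation}
Pass to a subsequence along which every ratio $|z_j-z_k|/s$ has a limit in $[0,\infty]$. Two vortices belong to the same \emph{group} if this limit is zero, and to the same \emph{island} if it is finite. By \eqref{eq:W1} every island is neutral. Some group is not neutral, since otherwise $s=o(s)$.

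\emph{There are at least four groups.} Neutral groups contribute $o(s)$ to $P$. If exactly two groups were not neutral, they would lie in the same island, and $|P|\geq cs$. So at least three groups are not neutral. If there were no others, they would form one island. After translating and rescaling by $s$, we would get in the limit three vortices with zero total intensity and $P=I=0$, which is impossible.

The interaction energy of two islands is $o(1)$, because both are neutral. Distances between different groups in one island are comparable to $s$. Therefore, summing over groups,
\begin{equation}\label{eq:balance}
\sum_GH_G=\frac12\sum_G\Gamma_G^2\,\log\frac1s+O(1).
\end{equation}
By \eqref{eq:W1}, a triple as in (1) lies in a group. There are two cases.

\emph{Case I: all groups have at most two elements.} Then (1) is vacuous. Pairs of opposite signs have $H_G<0$. Pairs of equal signs have $H_G\leq\frac14\Gamma_G^2\log(1/\mu)$. At least one group is a singleton, so \eqref{eq:balance} gives $\mu=o(s^2)$. A pair with $r_S\leq4\mu$ is thus a group, it has $D_S\geq cs$, and it is tight if its signs are equal.

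\emph{Case II: the groups are a triple $S=\{1,2,3\}$ and three singletons.} Let $r=r_S$, and let $\rho=|z_1-z_2|$ be the shortest side of the triangle. The other two sides lie in $[r/2,r]$, so \eqref{eq:balance} reads
\begin{equation}\label{eq:triple}
H_S=\xi_1\xi_2\log\frac r\rho+L_S\log\frac1r+O(1)=Q_S\log\frac1s+O(1).
\end{equation}
If $\Gamma_S=0$, then (1) is vacuous, and \eqref{eq:triple} gives
\[
\xi_1\xi_2\log(1/\rho)-(\xi_1+\xi_2)^2\log(1/r)\to+\infty .
\]
Since $\xi_1+\xi_2=-\xi_3\neq0$, this forces $\xi_1\xi_2>0$ and $\rho=o(r^4)$. So $\{1,2\}$ is tight, and it is the only pair at distance at most $4\mu$.

If $\Gamma_S\neq0$, then $D_S\asymp s$ by \eqref{eq:W1}, and \eqref{eq:triple} gives the first assertion of (1). By the Cauchy--Schwarz inequality,
\[
Q_S\geq\tfrac23\Gamma_S^2\geq2L_S .
\]
Equality in both places requires the intensities to be proportional to $(1,1,1,-1,-1,-1)$. In that case the two triples would have the same variance, and the second would be a group as well. Hence $Q_S>(2+\eta)L_S$.

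If now $r\geq D_S^{2+\eta}$, then \eqref{eq:triple} yields $\xi_1\xi_2\log(r/\rho)\geq c\log(1/r)-O(1)$, with $c>0$ depending only on the intensities. So $\xi_1\xi_2>0$, and $\rho\leq(r/2)^{1+\delta}$ for a suitable $\delta$. All distances involving a singleton are much larger than $r$. Thus $\{1,2\}$ is tight, and it is the only pair at distance at most $4\mu$. This proves the rest of (1), and also (2).
\end{proof}

\subsection{Adiabatic Invariants}
The next lemma is proved in the Appendix. Its constants depend only on the intensities and on $\delta$.

\begin{lemma}\label{lem:adiabatic}
Consider a solution of \eqref{eq:pv} on a time interval of length at most $T$, whose diameter never exceeds a sufficiently small $\varepsilon$.
\begin{enumerate}
\item If $\Gamma_S\neq0$ and $r_S\leq D_S^2$ throughout, then $H_S$ varies by at most $C(T+\varepsilon^2)$.
\item If a pair $S$ is tight throughout, then $\log r_S$ varies by at most $C(T+\varepsilon^{2\delta})$.
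\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Suppose there is a burst on $(0,T)$. By reducing $T$, we can make both $T$ and the diameter as small as we like.

Assume first that at some time $t_0$ a triple with $\Gamma_S\neq0$ satisfies $r_S\leq D_S^{2+\eta}$. Follow the solution backwards from $t_0$. As long as $r_S\leq D_S^2$, the energy $H_S$ varies by $O(1)$, so $D_S\asymp D_S(t_0)$ by Lemma \ref{lem:structure}(1). Since $D_S\to0$ as $t\to0$, we reach a time $t_1>0$ at which $r_S=D_S^2$.

Let $t_2\in(t_1,t_0]$ be the first time after $t_1$ at which $r_S=D_S^{2+\eta}$. On $[t_1,t_2]$ the closest pair in $S$ is tight. By continuity it is always the same pair, say $\{1,2\}$, and $\log|z_1-z_2|$ varies by $O(1)$. But
\[
H_S=-\xi_1\xi_2\log|z_1-z_2|-(\xi_1+\xi_2)\xi_3\log r_S+O(1),
\]
and $(\xi_1+\xi_2)\xi_3\neq0$. Hence $r_S(t_1)\asymp r_S(t_2)$, that is, $D_S(t_0)^\eta\geq c$. This is false if the diameter is small enough.

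Therefore the conclusion of Lemma \ref{lem:structure}(2) holds at all times. Fix $t_0$, and let $t_1$ be the last time before $t_0$ at which $\mu=\mu(t_0)/4$. It exists because $\mu\to0$ as $t\to0$. Let $S$ be a pair of equal signs with $r_S(t_1)=\mu(t_1)$. On $[t_1,t_0]$ we have $\mu\geq\mu(t_1)$, so $S$ is tight as long as $r_S\leq4\mu(t_1)$. By Lemma \ref{lem:adiabatic}(2) and continuity, $r_S\leq2\mu(t_1)$ on the whole interval. This contradicts $r_S(t_0)\geq\mu(t_0)=4\mu(t_1)$.
\end{proof}

\section{Weak Solutions to Euler's Equations and their Energy}\label{sec:weak}

Following \cite{Sc} and \cite[Section 4]{GP}, a \emph{point vortices solution} of the Euler equations is a weakly* continuous curve of finite sums $\omega_t=\sum_j\xi_j\delta_{z_j}$, with distinct $z_j$, such that for every test function $\phi$
\[
\langle\phi,\omega_t\rangle-\langle\phi,\omega_s\rangle=\int_s^t\sum_{j<k}\xi_j\xi_k\,\big(\nabla\phi(z_j)-\nabla\phi(z_k)\big)\cdot\frac{i(z_j-z_k)}{|z_j-z_k|^2}\,du .
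\]
The number of atoms and their intensities may depend on time. Solutions of \eqref{eq:pv} satisfy this identity. The integrand is bounded, so the identity persists across a burst or a collapse. The empty configuration $\omega=0$ has $H=P=I=0$.

\subsection{Solutions with Compact Support in Time}

\begin{thm}
For every $n\geq7$ there is a point vortices solution on $\R$ that consists of $n$ vortices for $t\in(0,T)$, vanishes for all other $t$, is supported in a fixed disc, and has $H=P=I=0$ at all times.
\end{thm}

\begin{proof}
Run the construction of Section \ref{ssec:iter} with $\xi=E=0$ and no background. Stop it when $R\geq c_1R_*$ at the midpoint, where $c_1$ is a small structural constant. Then continue with the same strategy, but choose the opposite sign in the outer moves, until $R\leq R_0$ at the midpoint.

In this second stage, Lemma \ref{lem:moves} holds with $\Delta\widetilde W\leq-c_0\theta/2$ in place of the bound on $\Delta W$. The proof of \eqref{eq:inv} is unchanged. The function $\widetilde\Lambda=\widetilde W+c_0\LL/(4C_0)$ decreases by at least $c_0\theta/4$ in each move, and $e^{\widetilde\Lambda}\asymp R$. Therefore
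\[
\tau\leq-C\Delta e^{2\widetilde\Lambda},\qquad |\Delta o|\leq-C\Delta e^{\widetilde\Lambda}.
\]
So $R$ and $|o|$ stay below $Cc_1R_*$, and \eqref{eq:A1} holds if $c_1$ is small. The quantities $P$ and $I$ keep their initial values, which are $O(R_0^\nu)$ and $O(R_0^{400})$. Since $R\geq R_0/2$, the formulas for $P_n$ and $I_n$ give \eqref{eq:A2}. Again \eqref{eq:d} gives \eqref{eq:A3}.

The second stage thus ends after finitely many moves, at a time $T_0\asymp R_*^2$. During this stage
\[
R^2\asymp R_0^2+T_0-t,\qquad |o(t)-o(T_0)|\leq CR .
\]
Let $R_0\to0$ along a sequence for which $T_0$, $o(T_0)$ and the solutions converge. The limit solves \eqref{eq:pv} on an interval $(0,T)$, with $H=P=I=0$. All its vortices tend to one point as $t\downarrow0$, and to one point as $t\uparrow T$. The total intensity is zero, so $\omega_t\to0$ weakly* at both ends, and we can extend $\omega$ by zero.
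\end{proof}

\subsection{Conservation of Energy}
We can now answer the question at the end of \cite[Section 4.3]{GP}.

\begin{cor}
Every configuration $\omega_0$, including the empty one, is the value at $t=0$ of infinitely many point vortices solutions, each defined on a neighbourhood of $t=0$, along which $H$, $P$ and $I$ are constant. No two of them coincide near $t=0$.
\end{cor}

\begin{proof}
For $t\leq0$ let $\omega_0$ evolve by \eqref{eq:pv}. For $t>0$ apply Theorem \ref{thm:main}(a) at any unoccupied point, with $\xi=0$, background $\omega_0$ and $E=H(\omega_0)$. The quantities $P$ and $I$ are continuous at $t=0$. Different points give different solutions.
\end{proof}

\begin{rmk}
If $\omega_0\neq0$, a burst into four vortices already conserves energy. Take $k=2$ and $\mu=2+\sqrt3$ in Section \ref{ssec:ss}. The energy jump of the resulting burst is a positive multiple of $2\mu\log(|1-w^2|/4)-\frac12\log\mu$. This is negative for $|1-w^2|=\mu-1$ and positive for $|1-w^2|=\mu+1$. So it vanishes for some $w$ with $\re\lambda>0$.
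\end{rmk}

\appendix

\section{Proofs of Technical Lemmas}

\subsection*{Proof of Lemma \ref{lem:scatter}}
Conjugating $\zeta$ and $p$ changes the sign of $\Gamma$, so assume $\Gamma>0$. The map $\zeta(s)\mapsto-\bar\zeta(-s)$ is a symmetry of \eqref{eq:three}. Under it the derivative of $\log|p|$ is odd, and that of $\arg p$ is even. It therefore suffices to follow the orbits until $X=0$, and $\Theta_K$ is twice the angle gained up to that moment.

From \eqref{eq:three} we have $dY/ds=2XY(2\Gamma Y-1)/|\zeta^2+\frac14|^2$. One checks that
\[
h=\log(1-2\Gamma Y)+2\Gamma\log\frac{|\zeta+i/2|}{|\zeta-i/2|}
\]
is a first integral. Near the real axis $h=Yg(X,Y)$, with $g$ smooth and
\[
g(X,0)=2\Gamma\Big(\frac1{X^2+1/4}-1\Big).
\]
The real axis is invariant, and on it $dX/ds=1-(X^2+\frac14)^{-1}$. So it contains an orbit that comes from $-\infty$ and tends to the saddle $\zeta=-\sqrt3/2$. At the saddle $dY/ds\sim\sqrt3\,Y$ and $d(\arg p)/ds=\Gamma$.

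Consider the unstable branch of the saddle in $\{Y<0\}$. It lies in $\{h=0\}$, so it stays away from $-i/2$. On it
\[
\log(1+2\Gamma|Y|)\leq\frac{2\Gamma|Y|}{|\zeta+i/2|^2},
\]
so it is bounded. In the quadrant $\{X<0,\,Y<0\}$ the coordinate $Y$ is strictly decreasing. If the branch never left this quadrant, its limit set would be an invariant subset of the negative imaginary axis. But on that axis
\[
\frac{dX}{ds}=1+\frac{1+2\Gamma|Y|}{Y^2-1/4}\neq0 .
\]
Hence the branch reaches $X=0$, transversally.

Let $K$ be large. An orbit starting from $-K+iY$, with $Y<0$ small, has $h>0$ small. It follows the real axis, passes by the saddle, and follows the branch until $X=0$. Outside a fixed small neighbourhood of the saddle, the angle it gains has a bounded derivative in $h$. The bound is uniform in $K$: for $X\leq-2$ we can use $X$ as the parameter, and $d(\arg p)/dX$ and its $h$-derivative are $O(X^{-2})$.

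Near the saddle use the coordinates $u=-Y$ and $v=-g$, so that $h=uv$. The angle gained in the box $0<u,v\leq\varepsilon$ is
\[
\int_{h/\varepsilon}^\varepsilon f(u,h/u)\frac{du}u=\int_{\sqrt h}^\varepsilon\big(f(u,h/u)+f(h/u,u)\big)\frac{du}u ,
\]
where $f$ is smooth and $f(0,0)=\Gamma/\sqrt3$. The derivative of the last expression in $h$ is $-f(0,0)/h+O(h^{-1/2})$.

Finally, on the line $X=-K$ we have $h\asymp|Y|$ and $\partial_Yh/h=(1+O(Y))/Y$. Therefore
\[
\Theta_K'(Y)=\frac{2\Gamma}{\sqrt3\,|Y|}\,(1+o(1))\qquad\text{as }Y\uparrow0,
\]
uniformly for large $K$. It remains to take $J=[-y,-y']$ with $y$ and $y'/y$ small enough. \qed

\subsection*{Proof of Lemma \ref{lem:adiabatic}}
Write $r=r_S$ and $D=D_S$; in all cases $r/D$ is small. Let $y$ be the configuration in which $S$ is replaced by one vortex of intensity $\Gamma_S$ at its centre of vorticity $z_S$. Let $H_0(y)$ be its energy. Then $H=H_S+H_0+\U$, where
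\[
\U=\sum_{l\notin S}\xi_l\,\phi(z_l-z_S),\qquad \phi(x)=-\sum_{j\in S}\xi_j\log\frac{|x-(z_j-z_S)|}{|x|}.
\]
The terms linear in $z_j-z_S$ cancel, so $|\nabla^k\phi(x)|\leq Cr^2/|x|^{k+2}$ for $|x|\geq D/4$ and $k\leq2$.

The relative positions $z_j-z_S$ Poisson-commute with $y$. Hence $\frac d{dt}(H_S+\U)=-\dot H_0=\{\U,H_0\}$. This is the derivative of $\U$ when $y$ moves by its own point vortex dynamics and the relative positions are frozen. In this motion, the velocity of $z_S$ and the velocities it induces are $O(1/D)$. The mutual interaction of $l,l'\notin S$ contributes
\[
\xi_l\xi_{l'}\big(\nabla\phi(z_l-z_S)-\nabla\phi(z_{l'}-z_S)\big)\cdot\frac{i(z_l-z_{l'})}{|z_l-z_{l'}|^2}=O(r^2/D^4),
\]
however close $z_l$ and $z_{l'}$ are. Thus
\begin{equation}\label{eq:first}
|\U|\leq C\frac{r^2}{D^2},\qquad\Big|\frac d{dt}(H_S+\U)\Big|\leq C\frac{r^2}{D^4},
\end{equation}
which proves (1).

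For (2), let $S=\{1,2\}$ and $w=z_1-z_2$. Estimate \eqref{eq:first} applies to $\Psi_1=-(H_S+\U)/(\xi_1\xi_2)$, which is a correction of $\log r$. For the second alternative in the definition of tightness we need the classical averaging procedure to high order \cite{AKN}, in a form that is uniform under scaling.

Let $\A_j$ be the span of the products of a monomial $w^a\bar w^b$, with $a,b\in\mathbb Z$ and $a+b=j$, and of $j$ factors of the form $(y_l-y_{l'})^{-1}$ or $(\bar y_l-\bar y_{l'})^{-1}$. Expanding $\U$, we have
\[
H=-\xi_1\xi_2\log|w|+H_0+\sum_{j\geq2}\U_j,\qquad \U_j\in\A_j .
\]
For $\chi\in|w|^2\A_j$, the operator $\{\chi,\cdot\}$ sends $\log|w|$ into $\A_j$, $H_0$ into $\A_{j+2}$, and $\A_i$ into $\A_{i+j}+\A_{i+j+2}$. Moreover $\{|w|^2w^a\bar w^b,\log|w|\}$ is a fixed nonzero multiple of $(a-b)w^a\bar w^b$.

We can therefore choose real $\chi_j\in|w|^2\A_j$, for $j=2,3,\dots$ in turn, so that the formal Poisson automorphism $\mathcal T=\cdots e^{\{\chi_3,\cdot\}}e^{\{\chi_2,\cdot\}}$ removes from $H$ all monomials with $a\neq b$. Then $\mathcal TH$ commutes with $\log|w|$, so the formal series $\mathcal T^{-1}\log|w|$ commutes with $H$.

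Fix an integer $k\geq2/\delta$, and let $\Psi_2$ be this series truncated after $\A_{k+1}$. The bracket $\{\Psi_2,H\}$ is a convergent series whose terms lie in $|w|^{-2}\A_j$, $j\geq k+2$. Under the second alternative all distances in $y$ are at least $D/2$, and so
\[
|\Psi_2-\log r|\leq C\frac{r^2}{D^2},\qquad|\dot\Psi_2|\leq C\frac{r^k}{D^{k+2}}\leq C .
\]

It remains to glue the two functions. Let $\tilde D=D+O(r)$ be the distance from $z_S$ to the other vortices. Let $\vartheta$ be smooth, with values in $[0,1]$, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Set
\[
\Psi=\Psi_1+\vartheta(r/\tilde D^2)\,(\Psi_2-\Psi_1),
\]
which is locally Lipschitz in time. Where $r\leq3\tilde D^2$, we have $|\dot\Psi_1|\leq C$ by \eqref{eq:first}. Where $r\geq2\tilde D^2$, the second alternative holds. There $|\dot\Psi_2|\leq C$, and $\log r$ and $\log\tilde D$ change at rates $O(D^{-2})$. So the derivative of the cut-off contributes $O(r^2/D^4)=O(1)$. Altogether $|\dot\Psi|\leq C$ and $|\Psi-\log r|\leq Cr^2/D^2\leq C\varepsilon^{2\delta}$, which proves (2). \qed

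\begin{thebibliography}{99}
\bibitem{Ar} H. Aref, \emph{Motion of three vortices}, Phys. Fluids 22 (1979), 393--400.
\bibitem{AKN} V. I. Arnold, V. V. Kozlov, A. I. Neishtadt, \emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed., Springer, 2006.
\bibitem{Ch} H. Choi, \emph{Nonuniqueness of solutions to 2D incompressible Euler equations with unbounded vorticity}, arXiv:2610.37653.
\bibitem{DG} M. Donati, L. Godard-Cadillac, \emph{H\"older regularity for collapses of point-vortices}, arXiv:2111.14230.
\bibitem{GT} V. Gelfreich, D. Turaev, \emph{Unbounded energy growth in Hamiltonian systems with a slowly varying parameter}, Comm. Math. Phys. 283 (2008), 769--794.
\bibitem{Ge} J. L. Gerver, \emph{The existence of pseudocollisions in the plane}, J. Differential Equations 89 (1991), 1--68.
\bibitem{Gr} W. Gr\"obli, \emph{Specielle Probleme \"uber die Bewegung geradliniger paralleler Wirbelf\"aden}, Z\"urcher und Furrer, Z\"urich, 1877.
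\bibitem{GP} F. Grotto, U. Pappalettera, \emph{Burst of point vortices and non-uniqueness of 2D Euler equations}, Arch. Ration. Mech. Anal. 245 (2022); arXiv:2011.13329.
\bibitem{GP2} F. Grotto, U. Pappalettera, \emph{Collapse and burst of generalized surface quasi-geostrophic point vortices}, arXiv:2505.19782.
\bibitem{He} H. Helmholtz, \emph{\"Uber Integrale der hydrodynamischen Gleichungen, welche den Wirbelbewegungen entsprechen}, J. Reine Angew. Math. 55 (1858), 25--55.
\bibitem{HL} A. Hern\'andez-Gardu\~no, E. A. Lacomba, \emph{Collisions of four point vortices in the plane}, arXiv:math-ph/0609016.
\bibitem{HQSZ} T. Y. Hou, X. Qin, P. Song, W. Zhang, \emph{Nonuniqueness of the 2D Euler evolutions with $L^1\cap L^p$ vorticity}, arXiv:2610.40553.
\bibitem{Ko} J. Koiller et al., \emph{On Aref's vortex motions with a symmetry center}, Phys. D 16 (1985), 27--61.
\bibitem{LNL} K. Lydon, S. Nazarenko, J. Laurie, \emph{Dipole dynamics in the point vortex model}, J. Phys. A 55 (2022), 385702.
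\bibitem{MP} C. Marchioro, M. Pulvirenti, \emph{Mathematical Theory of Incompressible Nonviscous Fluids}, Springer, 1994.
\bibitem{MM} J. N. Mather, R. McGehee, \emph{Solutions of the collinear four body problem which become unbounded in finite time}, Lecture Notes in Phys. 38, Springer, 1975, 573--597.
\bibitem{NS} E. A. Novikov, Yu. B. Sedov, \emph{Vortex collapse}, Sov. Phys. JETP 50 (1979), 297--301.
\bibitem{ON} K. A. O'Neil, \emph{Stationary configurations of point vortices}, Trans. Amer. Math. Soc. 302 (1987), 383--425.
\bibitem{Sch} V. Scheffer, \emph{An inviscid flow with compact support in space-time}, J. Geom. Anal. 3 (1993), 343--401.
\bibitem{Sc} S. Schochet, \emph{The point-vortex method for periodic weak solutions of the 2-D Euler equations}, Comm. Pure Appl. Math. 49 (1996), 911--965.
\bibitem{Sh} A. Shnirelman, \emph{On the nonuniqueness of weak solution of the Euler equation}, Comm. Pure Appl. Math. 50 (1997), 1261--1286.
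\bibitem{Su} M. Shub, \emph{Appendix to Smale's paper: Diagonals and relative equilibria}, Lecture Notes in Math. 197, Springer, 1971, 199--201.
\bibitem{Xi} Z. Xia, \emph{The existence of noncollision singularities in Newtonian systems}, Ann. of Math. 135 (1992), 411--468.
\bibitem{Ya} C. Yang, \emph{On the finite-time singularities of point-vortex systems I: the half-plane}, arXiv:2611.01014.
\bibitem{Zb} S. Zbarsky, \emph{Bounds on growth and impossibility of collapse for point vortex systems}, arXiv:2402.07316.
\end{thebibliography}

\end{document}
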